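\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{The discriminant property of Thompson Moonshine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the parity of every multiplicity in the Thompson Moonshine module and prove the discriminant property observed by Harvey and Rayhaun in all degrees $m>1$. It follows that, outside degree $0$, the module is the sum of a supermodule with principal part $q^{-3}$ and its dual, and that the McKay--Thompson series of this half are modular up to constants. We also show that the module is determined by its multipliers and poles.
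\end{abstract}

\maketitle

\section{Introduction and statement of results}

Moonshine began with the discovery that the Fourier coefficients of the modular invariant $J$ are built from degrees of characters of the Monster \cite{CN,Borcherds}. Its counterparts in weight $\frac12$, first found for $M_{24}$ by Eguchi, Ooguri, and Tachikawa \cite{EOT}, have an additional arithmetic feature. Cheng, Duncan, and Harvey \cite{CDH} noticed that the discriminant which indexes a graded component predicts the character fields of some of its constituents. They also noticed that most components are \emph{doublets}, that is, sums of two copies of one representation. For $M_{24}$, Gannon \cite{Gannon} proved that the real irreducible representations have even multiplicities, and Creutzig, H\"ohn, and Miezaki \cite{CHM} proved that the predicted non-real ones occur.

This paper concerns the Moonshine for the Thompson group $Th$ which was conjectured by Harvey and Rayhaun \cite{HR} and established by Griffin and Mertens \cite{GM}. Throughout, $q=e(\tau):=e^{2\pi i\tau}$.

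\begin{theorem}[Griffin--Mertens]\label{thm:GM}
There is a graded $Th$-supermodule $W=\bigoplus_m W_m$, where $m\geq-3$ and $m\equiv0,1\pmod 4$, in which $W_m$ has parity $(-1)^m$ for $m\geq0$, and whose graded supertraces
\[\calT_{[g]}(\tau)=\sum_m c_g(m)q^m=2q^{-3}+O(1)\qquad(g\in Th)\]
are the weakly holomorphic modular forms of weight $\frac12$ specified in \cite{HR}.
\end{theorem}

We number the irreducible characters $\chi_1,\dots,\chi_{48}$ of $Th$ as in \cite[Tables A.1--A.4]{GM} and write $\omega_m$ for the character of $W_m$. By Table 2 and the tables of multiplicities in \cite{HR}, the first of these are
\begin{equation}\label{data}
\begin{gathered}
\omega_{-3}=2\chi_1,\quad \omega_0=\chi_2,\quad\omega_1=0,\quad\omega_4=\chi_4+\chi_5,\quad\omega_5=\chi_9+\chi_{10},\\
\omega_8=\chi_{17}+\chi_{18},\quad\omega_9=\chi_{22}+\chi_{23},\quad\omega_{12}=2\chi_{40},\quad\omega_{13}=\chi_{14}+\chi_{15}+2\chi_{46}.
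\end{gathered}
\end{equation}
Every pair of complex conjugate characters in this list has character field $\Q(\sqrt{-3m})$. Harvey and Rayhaun \cite[Section 4]{HR} call this the \emph{discriminant property}. They formulate conjectures on two questions: in which degrees such a pair occurs, and in which degrees $W_m$ is a doublet. Duncan, Harvey, and Rayhaun \cite[Conjecture 4.3]{DHR} return to the subject for Penumbral Moonshine. They point out that some cases of the first question, such as the square class of $m=5$, can be treated as in \cite{CHM}.

We answer both questions for every $m$.

\begin{theorem}\label{thm:main}
Let $m>1$ and $m\equiv0,1\pmod4$.
\begin{enumerate}
\item[(i)] The multiplicity of $\chi_j$ in $W_m$ is odd if and only if $j$ and $m$ appear in the same column of the following table, for some positive integer $n$ not divisible by $3$.
\[
\begin{array}{c|cccccc}
j&4,5&27,28&22,23&9,10&17,18&14,15\\\hline
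m&4n^2,\ n\text{ odd}&16n^2&9n^2&5n^2&8n^2&13n^2
\end{array}
\]
In particular, $W_m$ is a doublet if and only if $m$ is not of the form $dn^2$ with $d\in\{4,5,8,9,13\}$ and $3\nmid n$.
\item[(ii)] If $Th$ has an irreducible character with field $\Q(\sqrt{-3m})$, then $W_m$ contains such a character together with its complex conjugate.
\item[(iii)] If $m\geq120$, then every irreducible character of $Th$ occurs in $W_m$.
\end{enumerate}
\end{theorem}

Part (ii) has no coprimality condition, so it includes degrees such as $45$, $49$ and $93$, where $W_m$ is a doublet and parity gives no information. The estimates in \cite{GM} give part (iii) for $m\geq375$. We do not claim that $120$ is optimal.

Part (i) allows us to remove the factor $2$ from the principal part in Theorem \ref{thm:GM}. Let $N_{[g]}$ be the level of $\calT_{[g]}$ listed in \cite[Table A.5]{GM}.

\begin{theorem}\label{thm:half}
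There is a graded $Th$-supermodule $U=\bigoplus_{m\neq0}U_m$ with
\[W\cong U\oplus W_0\oplus U^*,\]
where $U^*$ is the degreewise dual, and with the following property. For each $g\in Th$, the graded supertrace of $g$ on $U$, increased by $\frac12\chi_2(g)$, is a weakly holomorphic modular form $q^{-3}+O(1)$ of weight $\frac12$ for $\Gamma_1(N_{[g]})$. It differs from $\frac12\calT_{[g]}$ by the theta series in \eqref{Useries}.
\end{theorem}

The main theorem of \cite{GM} also characterizes each $\calT_{[g]}$ with $[g]\neq12A,12B$ by its multiplier, its poles, and its first few coefficients. For the module as a whole, neither the exception nor the coefficients are needed. Let $\calM_{[g]}$ be the space of forms with the multiplier of $\calT_{[g]}$ and with poles only at the infinite cusp of $\Gamma_0(|g|)$, as defined in Section \ref{secSeries}.

\begin{theorem}\label{thm:unique}
We have $\calT_{[g]}\in\calM_{[g]}$ for all $g\in Th$. Conversely, let $W'$ be a graded $Th$-supermodule in which $W'_m$ has parity $(-1)^m$ for $m\geq 0$. If the graded supertrace of every $g$ on $W'$ lies in $\calM_{[g]}$ and equals $2q^{-3}+O(1)$, then $W'_m\cong W_m$ for all $m\geq0$.
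\end{theorem}

Our proofs start from Theorem \ref{thm:GM} and do not give an algebraic construction of $W$. To prove part (i) of Theorem \ref{thm:main}, we use Brauer's characterization of characters, as in \cite{Smith,Gannon,GM}, to work on one $2$-section of $Th$ at a time. On the four largest sections we express the McKay--Thompson series through Hauptmoduln and recognize the coefficients of these expressions as characters. The other sections are handled by a version of Sturm's theorem and eight congruences from \cite{GM}. For parts (ii) and (iii) we bound all $c_g(m)$ in terms of \eqref{data} by the maximum principle, which avoids estimates for Kloosterman sums.

Section \ref{secPrelim} collects the tools, and Section \ref{secEta} contains the closed formulas. In Section \ref{secParity} we prove Theorem \ref{thm:main}(i) and Theorem \ref{thm:half}. The rest of Theorem \ref{thm:main} is proved in Section \ref{secPos}, and Theorem \ref{thm:unique} in Section \ref{secUnique}.

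\section{Preliminaries and Notation}\label{secPrelim}

We write $y=\im\tau$, $\eta_\delta=\eta(\delta\tau)$, $T=\sm1101$, and $\iota(L)=[\SL_2(\Z):\Gamma_0(L)]$. We use the theta series
\[\vartheta=\theta_0=\sum_{n\in\Z}q^{n^2},\qquad\theta_1=\sum_{n\in\Z}q^{(n+\frac12)^2}=\frac{2\eta_4^2}{\eta_2},\qquad s_d=\sum_{n\geq1,\ 3\nmid n}q^{dn^2},\]
and
\begin{equation}\label{thetastar}
\vartheta_*(\tau)=\frac{3\vartheta(9\tau)-\vartheta(\tau)}2=\frac{\eta_1\eta_4\eta_6^2}{\eta_2\eta_3\eta_{12}}\equiv1+s_1\pmod 2.
\end{equation}
The product formula is a case of the Jacobi triple product identity.

\subsection{The McKay--Thompson series}\label{secSeries}
Let $g\in Th$ have order $N$. Table A.5 of \cite{GM} attaches integers $v,h$ to $g$, and with them the character
\[\psi_{[g]}\sm abcd=\psi_{N,v,h}\sm abcd=e\left(-\frac{vcd}{Nh}\right)\]
of $\Gamma_0(4N)$. It depends only on $N$ and $o_g:=4v/h\bmod1$, whose values are in Table \ref{tab:o}. The denominator of $o_g$ divides $\gcd(N,24)$, and $N_{[g]}$ is $4N$ times this denominator. A form $F$ of weight $\frac12$ \emph{has multiplier} $\psi$ if $F/\vartheta$ transforms by the character $\psi$. If the expansion of $F$ is supported on exponents $\equiv0,1\pmod4$, we write
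\[F(\tau)=F^0(4\tau)+F^1(4\tau),\qquad\bF=\begin{pmatrix}F^0\\F^1\end{pmatrix},\]
where the exponents of $F^j$ lie in $\frac j4+\Z$. Let $\calM_{[g]}$ be the space of such weakly holomorphic forms on $\Gamma_0(4N)$ with multiplier $\psi_{[g]}$ for which $F^0$ and $F^1$ are bounded at all cusps that are not $\Gamma_0(N)$-equivalent to $\infty$.

We recall the following from \cite[Propositions 2.11, 3.1, 3.2 and Remark 3.3]{GM}. The series $\calT_{[g]}$ has integer coefficients. Its only pole on $X_0(4N)$ besides $\infty$ is one of order $\frac34$ at $\frac1{2N}$, which is present when $N$ is odd. For $[g]\neq12A,12B$ it has multiplier $\psi_{[g]}$. For these two classes it is the sum of a form with multiplier $\psi_{[g]}=\psi_{12,7,12}$ and a theta series with multiplier $\psi_{12,1,3}$. Finally, $\vartheta_*$ has multiplier $\psi_{3,1,3}$ on $\Gamma_0(12)$.

\begin{lemma}\label{lem:inM}
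For every $g\in Th$ we have $\calT_{[g]}\in\calM_{[g]}$.
\end{lemma}

\begin{proof}
The quotient $\psi_{12,7,12}/\psi_{12,1,3}$ equals $e(-cd/48)$, which is trivial on $\Gamma_0(48)$. So $12A$ and $12B$ are not exceptional. The components of $F=\calT_{[g]}$ are linear combinations of the functions $F(\frac{\tau+k}4)$, $k\in\Z$. If the cusp $\frac14(\frac ac+k)$ is a pole of $F$, then $N\mid c$.
\end{proof}

The formula $\widetilde\psi_g\sm abcd=e(-o_gcd/N)$ defines a character of $\Gamma_0(N)$. Let $R(\gamma,\tau)$ be the matrix automorphy factor of $\binom{\theta_0}{\theta_1}$ under $\SL_2(\Z)$, given by the Weil representation. It is $|c\tau+d|^{1/2}$ times a unitary matrix, which is diagonal if $4\mid c$ and antidiagonal if $c\equiv2\pmod4$. The next lemma is well known (cf.\ \cite[Section 3]{Duncan}). We prove it in order to fix the character.

\begin{lemma}\label{lem:vector}
If $F\in\calM_{[g]}$ and $\gamma\in\Gamma_0(N)$, then $\bF(\gamma\tau)=\widetilde\psi_g(\gamma)R(\gamma,\tau)\bF(\tau)$.
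\end{lemma}

\begin{proof}
Put $\bF|\gamma=\widetilde\psi_g(\gamma)^{-1}R(\gamma,\tau)^{-1}\bF(\gamma\tau)$. This is a right action, and $\bF|T=\bF$. On $G=\Gamma_0(N)\cap\Gamma^0(4)$ the function $F(\tau/4)/\vartheta(\tau/4)$ has character $\widetilde\psi_g$. Hence for $\gamma\in G$ and $\gamma'=T^{-2}\gamma T^2$ we have
\[(1,1)\cdot(\bF|\gamma-\bF)=0,\qquad(1,-1)\cdot(\bF|\gamma'-\bF)=0.\]
As $T^2$ normalizes $G\cap\Gamma(2)$, this group fixes $\bF$. Together with $T$ it generates $\Gamma_0(N)\cap\Gamma_0(2)$, which settles the case of even $N$. For any $\gamma\in G$ we have $\gamma'\gamma^{-1}\in\Gamma_0(N)\cap\Gamma(2)$. Thus $\bF|\gamma'=\bF|\gamma$, and the two equations show that $\gamma$ fixes $\bF$. For odd $N$, the groups $G$ and $\Gamma_0(2N)$ generate $\Gamma_0(N)$.
\end{proof}

Let $L=\lcm(4,N)$. By the lemma, the functions
\[a_g=\calT_{[g]}^0/\theta_0,\qquad b_g=\calT_{[g]}^1/\theta_1\]
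have character $\widetilde\psi_g$ on $\Gamma_0(L)$. If $4\nmid N$, then also
\begin{equation}\label{swap}
b_g\circ\sigma=\widetilde\psi_g(\sigma)\,a_g,\qquad\text{where }\sigma=\sm10{L/2}1.
\end{equation}

\subsection{Orders at cusps}
Orders at the cusps of $\Gamma_0(L)$ are measured in the local parameter and may be fractional. We need Sturm's theorem \cite{Sturm} for forms with poles. The proof is his.

\begin{lemma}\label{lem:sturm}
Let $L\geq 1$, and let $f$ be a weakly holomorphic form of weight $k$ on $\Gamma_0(L)$ with a multiplier system of finite order. Suppose that $f$ has order at least $n_{\mathfrak a}$ at each cusp $\mathfrak a\neq\infty$, and put $B=\frac k{12}\iota(L)-\sum_{\mathfrak a\neq\infty}n_{\mathfrak a}$. If $f\neq0$, then the order of $f$ at $\infty$ is at most $B$. If $f$ has integer coefficients, not all even, then it has an odd coefficient at an exponent $\leq B$.
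\end{lemma}

\begin{proof}
The first claim is the valence formula. For the second, replace $f$ by a power with even weight and trivial multiplier. The conjugates $f|_k\gamma$, $\gamma\in\Gamma_0(L)\backslash\SL_2(\Z)$, have coefficients in a number field with bounded denominators. Scale each to be integral and non-zero modulo a prime $\mathfrak p\mid2$. Their product has level $1$ and weight $k\iota(L)$, so its reduction has order at most $k\iota(L)/12$. Reduction does not lower orders, so the conjugates with $\gamma\notin\Gamma_0(L)$ contribute at least $\sum n_{\mathfrak a}$.
\end{proof}

An eta quotient $f=\prod_{\delta\mid L}\eta_\delta^{r_\delta}$ has order
\begin{equation}\label{etaorder}
\frac L{24\gcd(c^2,L)}\sum_{\delta\mid L}\frac{\gcd(c,\delta)^2r_\delta}\delta
\end{equation}
at a cusp with denominator $c\mid L$. Suppose that $f$ has weight $0$ and integral order at $\infty$, that $\prod\delta^{r_\delta}$ is a rational square, and that the order $o$ of $f$ at $0$ has denominator $\ell\mid\gcd(L,24)$. Then
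\begin{equation}\label{etachar}
f(\gamma\tau)=e(-ocd/L)f(\tau)\qquad\text{for }\gamma=\sm abcd\in\Gamma_0(L).
\end{equation}
Indeed, $f$ is invariant under $\Gamma_0(L\ell)$ by \cite[Theorem 1.64]{Ono}, the formula holds for $\sm10{-L}1$ by the definition of $o$, and these matrices generate $\Gamma_0(L)$.

\subsection{Sections}
Let $\Lambda$ be the $\Z_{(2)}$-span of $\chi_1,\dots,\chi_{48}$. For $g$ of odd order, the \emph{section} $S(g)$ consists of the elements whose odd part generates a conjugate of $\langle g\rangle$. There are $17$ sections. Nine of them are
\begin{gather*}
(1A,2A,4A,4B,8A,8B),\quad(3A,6B,12AB,24AB),\quad(3C,6A,12D,24CD),\\
(9A,18A,36A,36BC),\quad(3B,6C,12C),\quad(5A,10A,20A),\quad(7A,14A,28A),\\
(9C,18B),\quad(15AB,30AB).
\end{gather*}
The others are $9B$, $13A$, $19A$, $21A$, $27A$, $27BC$, $31AB$, and $39AB$.

The characteristic function of a section lies in $\Lambda$. This follows from Brauer's characterization of characters, since on an elementary subgroup the function is integer-valued, Galois invariant, and inflated from a quotient of odd order. Therefore $\Lambda=\bigoplus_S\Lambda_S$, where $\Lambda_S$ is spanned by the restrictions of the $\chi_j$ to the section $S$.

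We write functions on $S$ as vectors in the order displayed above, and $e_{K}$ for the characteristic function of $K$. If $[g]$ is a rational class, then
\begin{equation}\label{column}
|C(g)|\,e_{[g]}=\sum_j\chi_j(g)\chi_j\in\Lambda,
\end{equation}
where $C(g)$ is the centralizer. The sums $\chi_j(24A)+\chi_j(24B)$ and $\chi_j(24C)+\chi_j(24D)$ are all even, so in the same way $4e_{24AB}$ and $4e_{24CD}$ lie in $\Lambda$.

\section{Identifying the McKay--Thompson series through Hauptmoduln}\label{secEta}

The functions
\[x=\frac{\eta_1^8}{\eta_4^8},\qquad u=\frac{\eta_4^{12}}{\eta_2^4\eta_8^8},\qquad w=\frac{\eta_4^4\eta_6^2}{\eta_2^2\eta_{12}^4}\]
are Hauptmoduln for $\Gamma_0(4)$, $\Gamma_0(8)$, and $\Gamma_0(12)$. The values of $x$ at the cusps $0,\frac12$ are $0,-16$. The values of $w$ at $0,\frac12,\frac13,\frac14,\frac16$ are $3,-3,-1,0,1$. We also set
\[z=\frac1{w+1}=\frac{\eta_1\eta_{12}^3}{\eta_3^3\eta_4},\qquad t=\frac1{w-1},\qquad\beta=\frac{\eta_2\eta_4\eta_6}{\eta_{12}^3},\qquad r=\frac{\eta_4^2\eta_6^4}{\eta_2^4\eta_{12}^2}.\]
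All these series and their reciprocals have integer coefficients. Comparing divisors and leading terms gives
\begin{equation}\label{uident}
x+8=u+\frac{16}u,\quad\frac{\eta_2^{12}}{\eta_4^{12}}=u-\frac{16}u,\quad\frac{\eta_2^8}{\eta_8^8}=u^2-16,\quad\frac{\eta_4^{24}}{\eta_8^{24}}=u^2(u^2-16),
\end{equation}
\begin{equation}\label{wident}
\beta^3=w(w^2-9),\qquad r^2=1+\frac8{w^2-9},\qquad\frac{\eta_6^4}{\eta_{12}^4}=\frac{r\beta^2}w,\qquad\vartheta_*=\frac{\theta_0\beta}{w+3}.
\end{equation}
The action of $\sigma$ can be read off from the cusps. For $L=4$ it sends $x+16$ to $256/(x+16)$. For $L=12$ it sends $w$ to $(w+3)/(w-1)$, hence $z$ to $\frac12-z$ and $\beta$ to a constant multiple of $\beta t$.

Several of the following formulas, including those for the elements of $2$-power order, are recorded in \cite[Tables A.6--A.8]{GM}.

\begin{proposition}\label{prop:formulas}
On $S(1A)$, $S(3A)$, and $S(3C)$, the functions $a_g$ and $b_g$ are those in Table \ref{tab:formulas}. On $S(9A)$, with $w,z,t$ evaluated at $3\tau$, we have
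\begin{align*}
\calT^1&=\theta_1(9\tau)\,(w+8-8z,\ w,\ w,\ w),\\
\calT^0&=\theta_0(9\tau)\,(5+4t+8z,\ 1+4t,\ -1,\ -1)+s_1\cdot(0,0,4,-2).
\end{align*}
\end{proposition}

\begin{proof}
Let $a'$ and $b'$ be the proposed expressions for $a_g$ and $b_g$. They have character $\widetilde\psi_g$ on $\Gamma_0(L)$. For Table \ref{tab:formulas} this follows from \eqref{etachar}, since each non-zero entry is an invariant function times an eta quotient whose order at $0$ is congruent to $(L/N)o_g$ modulo $1$. For $S(9A)$, Lemma \ref{lem:vector} applied to $\vartheta(9\tau)$ shows that the two functions $\theta_j(9\tau)/\theta_j(\tau)$ are invariant under $\Gamma_0(36)$ and are interchanged by $\sigma$.

By Lemma \ref{lem:vector}, $\theta_1b_g$ is bounded at all cusps of $\Gamma_0(L)$ other than $\infty$, except for a pole of order at most $3$ at the cusp $\frac1N$, of width $4$, when $N$ is odd. The same holds for $\theta_1b'$, by \eqref{etaorder} and the cusp values of $x$ and $w$. From \eqref{data} we get, for the classes in question,
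\[b_g=q^{-1}-(1+\chi_9(g))q-\chi_{22}(g)q^2+(1+\chi_9(g)-\chi_{14}(g)-\chi_{46}(g))q^3+O(q^4).\]
One checks that $b'$ has the same expansion, using
\[x=q^{-1}-8+20q-62q^3+\cdots,\quad w=q^{-1}+2q+q^3+\cdots,\quad\beta=q^{-1}-q-2q^3+\cdots.\]
So $D=\theta_1(b_g-b')$ has order at least $\frac{17}4$ at $\infty$.

The bound $B$ of Lemma \ref{lem:sturm} is $\iota(L)/24\leq3$ for even $N$, and it is at most $1+3$ for $N=1,3$. Hence $D=0$ in these cases. For $N=9$ we have $b'\circ\sigma=a'$, and both $\theta_0a_g$ and $\theta_0a'$ are $5+12q^3+O(q^4)$. By \eqref{swap}, $D$ has order at least $4$ at $\frac1{18}$. Thus $B=3+3-4$, and again $D=0$.

If $4\nmid N$, then $a_g$ is the multiple of $b_g\circ\sigma$ with constant term $\chi_2(g)\neq0$, and this is $a'$. If $4\mid N$, then $\theta_0(a_g-a')$ is holomorphic at all cusps and is $O(q^4)$ by \eqref{data}. It vanishes because $B\leq3$.
\end{proof}

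\section{Parity of the multiplicities}\label{secParity}

We regard $\calT$ as a series whose coefficients are class functions. Theorem \ref{thm:main}(i) then follows from the congruence
\begin{equation}\label{goal}
\begin{split}
\calT\equiv\chi_2&+(\chi_4+\chi_5)(s_4-s_{16})+(\chi_{27}+\chi_{28})s_{16}+(\chi_{22}+\chi_{23})s_9\\
&+(\chi_9+\chi_{10})s_5+(\chi_{17}+\chi_{18})s_8+(\chi_{14}+\chi_{15})s_{13}\pmod{2\Lambda},
\end{split}
\end{equation}
which we verify on each section $S$. Congruences without a stated modulus are taken coefficientwise modulo $2\Lambda_S$.

If $\chi$ is real on $S$, then $\chi+\overline\chi\equiv0$ there. By the character table, the pairs containing $\chi_4$ and $\chi_{27}$ therefore contribute only on $S(3A)$ and $S(9A)$. The pairs containing $\chi_{22},\chi_9,\chi_{17},\chi_{14}$ contribute only on $27BC$, $S(15A)$, $S(3C)$, $39AB$, respectively. On every other section we have to show that $\calT\equiv\chi_2$.

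Since $\theta_1$ has even coefficients, $\calT^1\equiv0$ holds as soon as the coefficients of $b=(b_g)_{g\in S}$ lie in $\Lambda_S$.

\subsection{The section of $1A$}
By \eqref{column}, $\Lambda_S$ contains $2^{15}e_{1A}$, $2^7e_{8A}$, and $2^5e_{8B}$. On $S$ we have
\[\chi_2=(248,-8,8,0,0,0),\qquad2(\chi_4-\chi_2)=(2^8+13\cdot2^{12},\,2^8,\,0,0,0,0).\]
As $x^{-1}\equiv(x+16)^{-1}\pmod{16}$, Table \ref{tab:formulas} gives
\[\calT^0\equiv\theta_0\left(\chi_2+\frac{2(\chi_4-\chi_2)}{x+16}\right)\equiv\chi_2.\]
Next we use \eqref{uident} and $x^{-1}\equiv u^{-1}\pmod8$. Up to multiples of $2^{15}e_{1A}$, the vector $b$ equals
\[u\chi_1+\frac1u(-86000,16,16,-16,-8,-4)+\sum_{k\geq2}\frac{(-16)^k}{u^{2k-1}}\left(\binom{1/2}ke_{8A}+\binom{1/4}ke_{8B}\right).\]
The coefficient of $u^{-1}$ is $-\chi_9-5\chi_1$. The coefficient of $u^{-3}$ is $-32e_{8A}-24e_{8B}$. The centralizers of $8A$ and $8B$ have orders $384$ and $96$, so its inner product with $\chi_j$ is $-\frac1{12}(\chi_j(8A)+3\chi_j(8B))$. This is $2$-integral, because $\chi_j(8A)\equiv\chi_j(8B)\pmod4$ for all $j$. For $k\geq3$ the two entries have $2$-adic valuations $3k-v_2(k!)\geq7$ and $2k-v_2(k!)\geq5$. So the coefficients of $b$ lie in $\Lambda_S$.

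\subsection{The section of $3A$}
Here $64e_{3A}$ and $4e_{24AB}$ lie in $\Lambda_S$. By \eqref{wident} and the binomial series,
\begin{equation}\label{rmod8}
r\equiv1+\frac4{w^2-9}\pmod8.
\end{equation}
Hence $b$ differs from $\beta\chi_1$ by multiples of these two vectors, and $\calT^1\equiv0$.

The last identity in \eqref{wident} turns the entries $a_g$ of Table \ref{tab:formulas} into
\[\calT^0=\vartheta_*\cdot(14-8t-32z-64z^2+128z^3,\ -2-8t,\ 2,\ 0).\]
From $z=t/(1+2t)$ we get $32z+64z^2\equiv32t\pmod{128}$. On $S$ we have $\chi_2=(14,-2,2,0)$ and $\chi_2+\chi_4+\chi_5=(-40,-8,0,0)$. Therefore
\[\calT^0\equiv\vartheta_*\chi_2+\vartheta_*t\,(\chi_2+\chi_4+\chi_5).\]
Using $\eta_\delta^2\equiv\eta_{2\delta}\pmod 2$ and Euler's pentagonal number theorem, we find
\[\vartheta_*t\equiv\vartheta_*z=\frac{\eta_1^2\eta_6^2\eta_{12}^2}{\eta_2\eta_3^4}\equiv\eta_{24}\equiv s_1-s_4\pmod2.\]
With \eqref{thetastar} this gives $\calT^0\equiv\chi_2(1+s_4)+(\chi_4+\chi_5)(s_1-s_4)$. Finally,
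\[\chi_2+\chi_{27}+\chi_{28}=(-688,16,0,0)=-2(\chi_2+\chi_4+\chi_5)-768e_{3A}\equiv0.\]
Replacing $\tau$ by $4\tau$, we obtain \eqref{goal} on $S$.

\subsection{The section of $3C$}
Now $\Lambda_S$ contains $16e_{3C}$, $8e_{12D}$, and $4e_{24CD}$. We have
\[\frac{\eta_{12}^2}{\eta_{24}^2}\equiv\frac{\eta_6^4}{\eta_{12}^4}\pmod4,\qquad z^2\equiv\frac1{w^2-9}\pmod2.\]
Together with \eqref{wident} and \eqref{rmod8}, this shows that up to multiples of those three vectors $b$ equals
\[\frac{\beta^2}w\left(\chi_1+\frac{(-24,0,4,4)}{w^2-9}\right).\]
As $(-24,0,4,4)=3\chi_1-\chi_9$ on $S$, we get $\calT^1\equiv0$. Since $\chi_2=(-4,4,0,0)$, the other component is
\[\calT^0=\vartheta_*\beta t\left(\chi_2+(96z^2-128z^3)e_{3C}\right)\equiv\vartheta_*^2\chi_2\equiv(1+s_2)\chi_2.\]
Here we used $\beta t\equiv\theta_0\beta/(w+3)\pmod2$. It remains to note that $\chi_{17}+\chi_{18}=-3\chi_2+96e_{3C}\equiv\chi_2$.

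\subsection{The section of $9A$}
We have $8e_{9A}\in\Lambda_S$, so Proposition \ref{prop:formulas} gives $\calT^1\equiv0$. On $S$ we have
\[\chi_2=(5,1,-1,-1),\qquad\chi_4+\chi_5=\chi_{27}+\chi_{28}=(0,0,4,-2).\]
As $z\equiv t\pmod2$, it follows that
\[\calT^0\equiv\theta_0(9\tau)\left(\chi_2+2t(3\tau)(\chi_1+\chi_2)\right)+(\chi_4+\chi_5)s_1\equiv\chi_2+(\chi_4+\chi_5)s_1.\]
This is \eqref{goal} on $S$.

\subsection{The remaining sections}
We first prove the analogue of the main result of \cite{CHM} for the elements of odd order.

\begin{lemma}\label{lem:odd}
Let $g$ have odd order $N$. If $g$ lies in $15AB$, $27BC$, or $39AB$, then $\calT_{[g]}\equiv1+s_{N/3}\pmod2$. Otherwise $\calT_{[g]}\equiv\chi_2(g)\pmod2$.
\end{lemma}

\begin{proof}
In the first case let $\Theta=\vartheta_*(N\tau/3)$. Its multiplier on $\Gamma_0(4N)$ is $\psi_{N,1,3}=\psi_{[g]}$ times a character of order at most $2$. In the second case let $\Theta=0$ if $\chi_2(g)$ is even, and $\Theta=\vartheta$ if it is odd. The latter happens only when $\psi_{[g]}$ is trivial.

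In all cases $\calT_{[g]}^2-\Theta^2$ is a form of weight $1$ on $\Gamma_0(4N)$. Lemma \ref{lem:sturm} applies to it with $B=\frac1{12}\iota(4N)+\frac32<30$. By \eqref{data}, the reduction of $\calT_{[g]}-\Theta$ modulo $2$ is $O(q^{16})$. The reduction of $\calT_{[g]}^2-\Theta^2$ is its square, so it is $O(q^{32})$ and must vanish.
\end{proof}

\begin{remark}
The first case of the lemma corrects the parity statement at the very end of \cite[Appendix B]{GM}, which we do not use.
\end{remark}

The lemma proves \eqref{goal} on the eight sections which consist of elements of odd order. For the last five sections we combine it with the congruences in Appendix \ref{appCong}.

On $S(9C)$, the vectors $(1,1)$ and $(2,0)$ lie in $\Lambda_S$. For $m\neq0$ the coefficients $c_{9C}(m)$ and $c_{18B}(m)$ are even and congruent modulo $4$. Hence $\calT\equiv\chi_2$.

On $S(15A)$, we have $\chi_2=(1,-1)=-\chi_9-\chi_{10}$ and $(0,2)\in\Lambda_S$. Since $\calT_{[15AB]}+\calT_{[30AB]}$ is divisible by $4$, we get $\calT\equiv\calT_{[15AB]}\chi_2\equiv\chi_2+(\chi_9+\chi_{10})s_5$.

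Finally, let $S$ be $S(3B)$, $S(5A)$, or $S(7A)$. Then $\chi_2$ is $(5,1,-1)$, $(-2,2,0)$, or $(3,-1,1)$. With \eqref{column} we see that $\Lambda_S$ contains $(1,1,1)$, $(-2,2,0)$, and $(8,0,0)$ in each case. Let $(k_1,k_2,k_3)$ be the coefficient of $q^m$ in $\calT$, where $m\neq0$. The non-constant coefficients of $\vartheta$ are even, so Appendix \ref{appCong} gives
\[k_1\equiv k_2\pmod8,\qquad5k_1+k_2+2k_3\equiv0\pmod{16}.\]
By Lemma \ref{lem:odd}, $k_1$ is even, and hence so are $k_2$ and $k_3$. Subtracting $k_3(1,1,1)\in2\Lambda_S$ preserves both congruences, so we may assume $k_3=0$. Then $4\mid k_2$ and $16\mid k_1+k_2$. Thus
\[(k_1,k_2,0)=\tfrac12k_2(-2,2,0)+(k_1+k_2,0,0)\in2\Lambda_S.\]
This completes the proof of \eqref{goal} and of Theorem \ref{thm:main}(i).\qed

\subsection{Proof of Theorem \ref{thm:half}}
If $W_m$ is a doublet, let $U_m$ have character $\frac12\omega_m$. Otherwise, for $m\neq0$, exactly one pair $\chi_j,\chi_{j+1}=\overline{\chi_j}$ has odd multiplicity. In this case let $U_m$ have character
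\[\tfrac12\left(\omega_m+(-1)^m(\chi_j-\overline{\chi_j})\right).\]
Its multiplicities are non-negative integers. Give $U_m$ the parity of $W_m$. As $\omega_m$ is real, we have $W_m\cong U_m\oplus U_m^*$. The graded supertrace of $g$ on $U$ is $\frac12\calT_{[g]}-\frac12\chi_2(g)$ plus
\begin{equation}\label{Useries}
i\left(I_4s_4+(I_{27}-I_4)s_{16}+I_{22}s_9+I_9s_5+I_{17}s_8+I_{14}s_{13}\right),\qquad I_j=\im\chi_j(g).
\end{equation}
The series $s_d=\frac12(\vartheta(d\tau)-\vartheta(9d\tau))$ is a holomorphic modular form for $\Gamma_1(36d)$. By the character table, $s_d$ occurs in \eqref{Useries} only for the following classes.
\[
\begin{array}{c|cccccc}
d&4&16&9&5&8&13\\\hline
{[g]}&12AB,\,24AB,\,36BC&24AB&27BC&15AB,\,30AB&24CD&39AB
\end{array}
\]
In each case $36d$ divides $N_{[g]}$.\qed

\section{Non-vanishing of the multiplicities}\label{secPos}

For $g\neq1$ of order $N$, put $\rho=e^{-2\pi/N}$ and $\kappa=\iota(N)/24$. We have $\kappa\leq3$ for all element orders of $Th$. Define
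\[K_g=\left(1+\frac{\sqrt N}2\right)\left(1+2^{\kappa+\frac74}\right)\rho^{-\kappa}\,(1+\rho+2\rho^2+3\rho^3+5\rho^4)\sum_{m\leq13}|c_g(m)|\rho^{m/4}.\]
Inserting \eqref{data}, one finds
\begin{equation}\label{Kbounds}
K_g<550\quad(N\leq8),\qquad K_g<1200\quad(9\leq N\leq15),\qquad K_g<10^4\quad(N\geq18).
\end{equation}
The largest values in the three ranges are about $541$, $1179$, and $9400$. They occur for $2A$, $12C$, and $36A$.

\begin{proposition}\label{prop:bound}
For $g\neq1$ and $m\geq4$ we have
\[|c_g(m)|\leq K_g\,(m/3)^{1/4}\,e^{\pi\sqrt{3m}/N}.\]
\end{proposition}

\begin{proof}
Let $\bF$ be the vector attached to $\calT_{[g]}$. We compare it with
\[E=\prod_{\delta\mid N}\eta_\delta^{\,\mu(N/\delta)\delta/\varphi(N)}=q^\kappa\prod_{n\geq1}(1-q^n)^{\epsilon_n},\]
where $\epsilon_n$ is the mean of $\zeta^n$ over the primitive $N$th roots of unity $\zeta$.

We begin with an upper bound for $E$. The function $\log|q^{-\kappa}E|$ is the mean over $\zeta$ of
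\[-\sum_{k\geq1}\frac1k\operatorname{Re}\frac{\zeta q^k}{1-\zeta q^k}\ \leq\ \sum_{k\geq1}\frac{|q|^k}{k(1+|q|^k)}=\log\sum_{n\geq0}|q|^{n(n+1)/2},\]
where the last step is Gauss's product formula. Comparing the final sum with an integral yields
\begin{equation}\label{Ebound}
|E(\tau)|\leq1+\frac1{2\sqrt y}.
\end{equation}

The exponents of the $\eta_\delta$ in $E$ sum to $1$, so $y^{1/4}|E|$ is invariant under $\Gamma_0(N)$. By \eqref{etaorder}, $E$ has order $0$ at each cusp other than $\infty$. By Lemma \ref{lem:vector}, $y^{1/4}\|\bF\|$ is also invariant, where $\|\cdot\|$ is the Euclidean norm. Thus $\|\bF/E\|$ is an invariant subharmonic function which is bounded near all cusps other than $\infty$.

For $y_0\geq1/N$, let $\Omega(y_0)$ be the set of points all of whose $\Gamma_0(N)$-translates have imaginary part at most $y_0$. It contains the line $y=1/N$. By the maximum principle, $\|\bF/E\|$ is bounded on $\Omega(y_0)$ by its maximum on the line $y=y_0$. Write $\|\cdot\|_s$ for the maximum over $|q|=s$. In particular we have
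\[M:=\|\bF/E\|_\rho\leq\|\bF/E\|_{\rho/2}.\]

The exponents in $\bF/E$ have the form $\frac n4-\kappa$ with $n\geq-3$ and $n\equiv0,1\pmod4$. Split $\bF/E=P+H$, where $P$ contains the terms with $n\leq13$. All exponents in $H$ are at least $4-\kappa\geq1$. The maximum principle for $\|H\|/|q|$ therefore gives $\|H\|_{\rho/2}\leq\frac12\|H\|_\rho$. Hence
\[M\leq\|P\|_{\rho/2}+\tfrac12\left(M+\|P\|_\rho\right),\qquad\text{that is,}\qquad M\leq2\|P\|_{\rho/2}+\|P\|_\rho.\]
The exponents in $P$ are at least $-\kappa-\frac34$. Since $|\epsilon_n|\leq1$, the coefficients of $q^\kappa/E$ are bounded in absolute value by the partition numbers, and only the first five of them enter $P$. It follows that
\[\left(1+\tfrac12\sqrt N\right)M\leq K_g.\]

Now take $\tau$ on the line $y=\sqrt{3/m}/N$. If $\tau\in\Omega(1/N)$, then \eqref{Ebound} gives
\[\|\bF(\tau)\|\leq M|E(\tau)|\leq K_g(m/3)^{1/4}.\]
Otherwise $\tau$ has a translate $\tau'$ whose imaginary part satisfies $1/N<y'\leq1/(N^2y)$. We have $\|\bF\|_\rho\leq K_g$ by \eqref{Ebound}, so the maximum principle for $|q|^{3/4}\|\bF\|$ gives $\|\bF(\tau')\|\leq K_ge^{3\pi y'/2}$. Since $\|\bF(\tau)\|=(y'/y)^{1/4}\|\bF(\tau')\|$, in both cases we have
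\[\|\bF(\tau)\|\leq K_g(m/3)^{1/4}e^{\pi\sqrt{3m}/(2N)}.\]
The Fourier integral for $c_g(m)$ along this line contributes the further factor $e^{\pi my/2}=e^{\pi\sqrt{3m}/(2N)}$.
\end{proof}

For the identity element we use traces of singular moduli. We have $\calT_{[1A]}=2f_3+248\vartheta$, where $f_3=q^{-3}-248q+\cdots$ is Zagier's form. For $m>0$ the coefficient of $q^m$ in $f_3$ is
\[\frac1{\sqrt m}\sum_Q\frac{\chi_{-3}(Q)}{w_Q}J(\alpha_Q);\]
see \cite{Zagier,MP,ANS} and \cite[Section 2]{HR}. Here $Q$ runs through the reduced positive definite forms of discriminant $-3m$, with root $\alpha_Q$ and stabilizer of order $w_Q$ in $\operatorname{PSL}_2(\Z)$, and $\chi_{-3}(Q)\in\{0,\pm1\}$ is the genus character.

Put $X=\pi\sqrt{3m}$. There are at most $2m$ reduced forms, and $|J-q^{-1}|<1400$ on the standard fundamental domain. The principal form has $|q^{-1}|=e^X$, and all others have $|q^{-1}|\leq e^{X/2}$. Hence $\dim W_m\geq1.99\,e^X/\sqrt m$ for $m\geq45$.

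\begin{proof}[Proof of Theorem \ref{thm:main}(ii) and (iii)]
Let $m\geq45$. By Proposition \ref{prop:bound} and the orthogonality relations, the multiplicity of $\chi_j$ in $W_m$ is at least $A_j(m)-B_j(m)$, where
\[A_j(m)=\frac{1.99\,\chi_j(1)e^X}{|Th|\sqrt m},\qquad B_j(m)=\left(\frac m3\right)^{1/4}\sum_{[g]\neq1A}\frac{|\chi_j(g)|}{|C(g)|}K_ge^{X/|g|}.\]
Table \ref{tab:bounds} lists the bounds that \eqref{Kbounds} and the character table give in seven cases. Its last row shows that $A_1(120)>B_1(120)$. The quotient $A_1(m)/B_1(m)$ increases for $m\geq120$, and $A_j/B_j\geq A_1/B_1$ because $|\chi_j(g)|\leq\chi_j(1)$. This proves (iii).

The non-real character fields of $Th$ are $\Q(\sqrt{-D})$ for $D=3,6,15,31,39$. Among the degrees $1<m<120$ for which $\Q(\sqrt{-3m})$ is one of these, part (i) supplies a suitable constituent except when
\[m\in\{25,45,49,72,81,93,117\}.\]
The degree $25$ lies in the range of the tables of multiplicities in \cite{HR}, where $\chi_{27}$ occurs in $W_{25}$. The other six degrees are the first six rows of Table \ref{tab:bounds}. Since $\omega_m$ is real, the conjugate character occurs as well.
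\end{proof}

\section{Uniqueness}\label{secUnique}

The theorem of Serre and Stark \cite{SerreStark} shows that, for each of the levels $N_{[g]}$, the holomorphic forms of weight $\frac12$ on $\Gamma_0(N_{[g]})$ with trivial multiplier are spanned by
\begin{equation}\label{SS}
\vartheta(k^2\tau),\qquad4k^2\mid N_{[g]}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
The first assertion is Lemma \ref{lem:inM}. For the second, let $\omega_m'$ be the character of $W'_m$, and write the graded supertrace of $g$ on $W'$ as $\calT_{[g]}+\Theta_g$. Then $\Theta_g\in\calM_{[g]}$ is holomorphic at all cusps, so it is a combination of the series \eqref{SS}. We must show that it vanishes.

We have $\Theta_{1A}=\lambda\vartheta$ with $2\lambda=-\dim W'_1\leq0$. Thus $\dim W_0'\leq248$, and $\omega'_0$ is either $\chi_2$ or a non-negative multiple of $\chi_1$. The form $\Theta_{3C}$ is a combination of $\vartheta$ and $\vartheta_*$, and neither of their multipliers is $\psi_{[3C]}$. So $\Theta_{3C}=0$ and $\omega'_0(3C)=-4$. This forces $\omega'_0=\chi_2$, hence $\lambda=0$ and $W'_1=0$. Therefore $\Theta_g=O(q^4)$ for all $g$.

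If $\Theta_g\neq0$, it must now involve at least two of the series \eqref{SS} with $k>1$. This leaves the classes $8A$, $8B$, $12AB$, $12D$, and those of order $24$, $27$, and $36$. By Lemma \ref{lem:sturm}, the order of a non-zero $\Theta_g$ at $\infty$ is at most $\iota(4N)/24$. The inequality is strict if $o_g\neq0$, since then $\Theta_g$ vanishes at the cusp $0$. For $N=8,12,24,27$ the bound is $2,4,8,9$. This excludes $N=8$ and $N=12$. It also excludes $N=27$, where $k\in\{3,9\}$.

So $\omega_4'$ is a character of degree $54000$ which agrees with $\omega_4$ outside the classes of order $24$ and $36$. Its constituents are among $\chi_1,\dots,\chi_7$, and these are linearly independent on the classes of order at most $12$. Hence $\omega_4'=\omega_4$ and $\Theta_g=O(q^9)$, which excludes $N=24$.

For $N=36$, the form $\Theta_g$ is now a multiple of $\vartheta(9\tau)-\vartheta(36\tau)$. It suffices to show that $\delta=\omega'_9-\omega_9$ vanishes. This function is supported on the elements of order $36$, where the two constituents $\chi_{22},\chi_{23}$ of $\omega_9$ vanish. So these two have multiplicity $0$ in $\delta$, and all other multiplicities in $\delta$ are non-negative. Since $\delta(1)=0$, we conclude that $\delta=0$.
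\end{proof}

\begin{remark}
The series in Theorem \ref{thm:half} cannot all be chosen in the spaces $\calM_{[g]}$. By \eqref{SS} and \eqref{data}, every form $q^{-3}+O(1)$ in $\calM_{[15A]}$ has coefficient $\frac12$ at $q^5$, and this is not a character value.
\end{remark}

\appendix
\section{Tables}
\renewcommand{\arraystretch}{1.35}

\begin{table}[htp]
\begin{tabular}{|c|l||c|l|}
\hline
$o_g$&$[g]$&$o_g$&$[g]$\\\hline
$1/3$&3A, 6A, 9C, 12AB, 15AB, 21A, 27A, 27BC, 39AB&$1/4$&8B\\
$2/3$&3C, 6B, 18B, 30AB&$1/6$&12D, 24AB\\
$1/2$&4B, 8A, 20A&$1/12$&24CD\\\hline
\end{tabular}
\medskip
\caption{The multipliers. All other classes have $o_g=0$.}\label{tab:o}
\end{table}

\begin{table}[htp]
\small
\begin{tabular}{|r|l|l|}
\hline
$[g]$&$a_g$&$b_g$\\\hline
1A&$248+\frac{2^8}{x+16}+\frac{13\cdot2^{12}}x+\frac{11\cdot2^{18}}{x^2}+\frac{2^{25}}{x^3}$&$x+8-\frac{21\cdot2^{12}}x-\frac{13\cdot2^{18}}{x^2}-\frac{2^{25}}{x^3}$\\
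2A&$-8+\frac{2^8}{x+16}$&$x+8$\\
4A&$8$&$x+8$\\
4B&$0$&$\eta_2^{12}/\eta_4^{12}$\\
8A&$0$&$\eta_2^4/\eta_8^4$\\
8B&$0$&$\eta_4^6/\eta_8^6$\\\hline
3A&$-2\beta t\,(1-8(1-2z)^3)$&$\beta\,(1-64z^3)$\\
6B&$-2\beta t$&$\beta$\\
12AB&$2\beta/(w+3)$&$\beta$\\
24AB&$0$&$\beta(\tau)\,r(2\tau)$\\\hline
3C&$-4\beta^2t\,(1-24z^2+32z^3)/(w+3)$&$\beta^2(1-24z^2+32z^3)/w$\\
6A&$4\beta^2t/(w+3)$&$\beta^2/w$\\
12D&$0$&$\eta_6^4/\eta_{12}^4$\\
24CD&$0$&$\eta_{12}^2/\eta_{24}^2$\\\hline
\end{tabular}
\medskip
\caption{The decomposition $\calT_{[g]}(\tau/4)=a_g\theta_0+b_g\theta_1$.}\label{tab:formulas}
\end{table}

\begin{table}[htp]
\begin{tabular}{|r|r|c|c|c|}
\hline
$m$&$j$&field of $\chi_j$&$A_j(m)>$&$B_j(m)<$\\\hline
45&35&$\Q(\sqrt{-15})$&$4.9\cdot10^5$&$4.1\cdot10^5$\\
49&22&$\Q(\sqrt{-3})$&$4.4\cdot10^5$&$2.3\cdot10^5$\\
72&17&$\Q(\sqrt{-6})$&$4.9\cdot10^8$&$1.2\cdot10^8$\\
81&22&$\Q(\sqrt{-3})$&$1.8\cdot10^{10}$&$8.0\cdot10^6$\\
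93&12&$\Q(\sqrt{-31})$&$1.0\cdot10^{11}$&$1.5\cdot10^9$\\
117&14&$\Q(\sqrt{-39})$&$5.7\cdot10^{13}$&$2.6\cdot10^{10}$\\\hline
120&1&$\Q$&$1.5\cdot10^8$&$1.4\cdot10^8$\\\hline
\end{tabular}
\medskip
\caption{Main terms and error terms for the multiplicities.}\label{tab:bounds}
\end{table}
\clearpage

\section{Congruences}\label{appCong}
The following congruences are proved by Griffin and Mertens \cite[Section 3 and Appendix B.2]{GM}. As there, we abbreviate $\calT_{[g]}$ to $[g]$.
\begin{align*}
[3B]-[6C]+4\vartheta&\equiv0\pmod8,&5[3B]+[6C]+2[12C]+8\vartheta&\equiv0\pmod{16},\\
[5A]-[10A]+4\vartheta&\equiv0\pmod8,&3[5A]+3[10A]+2[20A]&\equiv0\pmod{16},\\
[7A]-[14A]+4\vartheta&\equiv0\pmod8,&5[7A]+[14A]+2[28A]&\equiv0\pmod{16},\\
[9C]-[18B]&\equiv0\pmod4,&[15AB]+[30AB]&\equiv0\pmod4.
\end{align*}

\end{document}
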